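# Centrality of odd unitary K₂ over PI rings and Noetherian algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(R,\Delta)$ be an odd form ring with an orthogonal hyperbolic family of rank $n$ (see §2). Let $\mathrm{st}\colon \mathrm{St}\to \mathrm U$ be the map from its Steinberg group to its unitary group, with image $E$ and kernel $K_2$. Throughout we assume

**(H)** $n\ge4$, or $n=3$ and the family is strong.

**Known results.** Voronetsky [V] proved that under (H) the map $\mathrm{st}$ is a crossed module, so that $K_2$ is central and $E$ is normal, in two cases:

- $R$ is quasi-finite, that is, a direct limit of finite algebras over a commutative ring;
- the family is free and satisfies a local stable rank condition, which requires local stable rank at most $n-2$.

The linear case is due to van der Kallen [K], Tulenbaev [T] and Voronetsky [V1]. Stepanov [St] showed that linear centrality lifts along ideals of small stable rank. Later work treats all Chevalley groups of rank at least 3 [LSV], relative groups [V2], and locally isotropic reductive groups [V3], always over commutative or quasi-finite rings.

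Normality of $E$ is known more widely. Golubchik and Mikhalev proved it for linear and classical unitary groups over PI rings (see [GM]). Golubchik [Go] proved it for $\mathrm{GL}_n$ over weakly Noetherian algebras over an infinite field. To my knowledge, centrality of $K_2$ was not known for PI rings or Noetherian algebras, even for $\mathrm{GL}_n$.

Call the family *split* if its $2n$ idempotents are pairwise isomorphic, as they are for the usual matrix unitary groups.

**Theorem.** *Assume (H) and one of the following.*

**(PI)** *Every finitely generated subring of $R$ satisfies a monic polynomial identity.*

**(N)** *$R$ is a unital Noetherian algebra over an infinite field, and the involution is linear.*

*Then:*

**(a)** *$K_2$ is central in $\mathrm{St}$.*

**(b)** *$E$ is normal in $\mathrm U$, and the universal central extension of $\mathrm{St}$ is a crossed module over $\mathrm U$.*

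**(c)** *Suppose that $n\ge5$, or that the family is split and $(R,\Delta)$ is an odd form algebra over an infinite field. Then a unique action of $\mathrm U$ makes $\mathrm{st}$ itself a crossed module. It extends the usual action of the diagonal group.*

**Corollary.** *Let $\Lambda$ be a PI ring, or a left and right Noetherian algebra over an infinite field. Then $K_2(n,\Lambda)$ is central in $\mathrm{St}_n(\Lambda)$ for all $n\ge4$. The map $\mathrm{St}_n(\Lambda)\to\mathrm{GL}_n(\Lambda)$ is a crossed module for $n\ge5$.*

This is the case $R=M_n(\Lambda)^{\mathrm{op}}\times M_n(\Lambda)$; see [V, §5].

**What is new.** Every quasi-finite ring satisfies (PI). So the quasi-finiteness hypothesis of [V] is strictly weakened, and no stable rank bound is imposed. Parts (a) and (c) are new already for $\mathrm{GL}_n$. Part (b) extends normality to odd unitary groups with arbitrary form parameter over both classes of rings.

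For example, let $\Lambda$ be the algebra of $d$ generic real $m\times m$ matrices ($d,m\ge2$), or the enveloping algebra of the sum of $d$ copies of the nonabelian two-dimensional real Lie algebra. Each maps onto $\mathbb R[x_1,\dots,x_d]$, with its centre mapping to $\mathbb R$. So neither is quasi-finite, and both have local stable rank at least $d+1$ by [Va]. The stable rank results need $n\ge d+3$ for centrality, whereas ours need $n\ge4$.

**Limits.** Hypothesis (H) cannot be replaced by $n\ge3$, since centrality fails for $\mathrm{St}_3$ over commutative rings [W]. For $n=3,4$, outside the cases in (c), I do not prove that the action in (b) descends to $\mathrm{St}$. Thus [V] is still needed for those ranks, and for rings covered only by its stable rank hypothesis.

**Method and credit.** Colocalization and the reduction to rank two relations come from [V, V1, LSV]. We work modulo the centre of the Steinberg group. There the root elimination of [V] reduces to a short argument, which also applies to noncommutative Ore localization. Induction over quotients of a PI ring and the use of a scalar parameter are inspired by [GM] and [Go]. Section 8 follows the classical arguments of Steinberg, Kervaire and Stein. Special cases of its splitting results appear in [L] and [V4].

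## 2. Preliminaries

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Adjoining a unit to $R$, over $\mathbb Z$ or over the base field, changes none of our groups and preserves (PI). So we assume that odd form rings are unital.

### Definitions from [V]

An *odd form ring* consists of a ring $R$ with involution $a\mapsto\bar a$, a group $(\Delta,\dotplus)$ with a right action of the monoid $(R,\cdot)$ by endomorphisms, additive maps $\phi\colon R\to\Delta$ and $\pi\colon\Delta\to R$, and a map $\rho\colon\Delta\to R$. The axioms are

$$\pi(u\cdot a)=\pi(u)a,\qquad \rho(u\cdot a)=\bar a\rho(u)a,\qquad \phi(b)\cdot a=\phi(\bar aba),$$
$$\pi\phi=0,\qquad \rho\phi(a)=a-\bar a,\qquad \phi(a)=\dot0\ \text{ if } a=\bar a,$$
$$\rho(u\dotplus v)=\rho(u)-\overline{\pi(u)}\pi(v)+\rho(v),\qquad \rho(u)+\overline{\rho(u)}+\overline{\pi(u)}\pi(u)=0,$$
$$[u,v]=\phi(-\overline{\pi(u)}\pi(v)),\qquad u\cdot(a+b)=u\cdot a\dotplus\phi(\bar b\rho(u)a)\dotplus u\cdot b.$$

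The group $\mathrm U$ consists of the pairs $(g,u)\in R^\times\times\Delta$ with $g^{-1}=\bar g$, $\pi(u)=g-1$ and $\rho(u)=\bar g-1$. The product is $(g,u)(g',u')=(gg',u\cdot g'\dotplus u')$. The odd form ring is *special* if $(\pi,\rho)$ is injective. In that case $\mathrm U\le R^\times$.

An *orthogonal hyperbolic family* consists of orthogonal idempotents $e_i$ and elements $q_i\in\Delta$, for $i=\pm1,\dots,\pm n$, such that
$$\bar e_i=e_{-i},\quad \pi(q_i)=e_i,\quad \rho(q_i)=0,\quad q_i\cdot e_i=q_i,\quad e_i\in R(e_j+e_{-j})R.$$
It is *strong* if $e_i\in Re_jR$ for all $i,j$. Put
$$e=\textstyle\sum e_i,\quad e_0=1-e,\quad R_{ij}=e_iRe_j,\quad \Delta^0=\{u:e\pi(u)=0\},\quad \Delta^0_i=\Delta^0\cdot e_i.$$
Indices are nonzero unless stated otherwise.

The group $\mathrm{St}$ has generators $X_{ij}(a)$, for $i\ne\pm j$ and $a\in R_{ij}$, and $X_i(u)$, for $u\in\Delta_i^0$. The relations are:

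- (S0) $X_{ij}(a)=X_{-j,-i}(-\bar a)$.
- (S1), (S2) $X_{ij}$ and $X_i$ are homomorphisms.
- (S3) $[X_{ij}(a),X_{kl}(b)]=1$ if $k\notin\{j,-i\}$ and $l\notin\{i,-j\}$.
- (S4) $[X_{ik}(a),X_{kj}(b)]=X_{ij}(ab)$ if $i\neq\pm j$.
- (S5) $[X_{-j,k}(a),X_{kj}(b)]=X_j(\phi(ab))$.
- (S6) $[X_i(u),X_j(v)]=X_{-i,j}(-\overline{\pi(u)}\pi(v))$ if $i\ne\pm j$.
- (S7) $[X_i(u),X_{jk}(a)]=1$ if $i\notin\{j,-k\}$.
- (S8) $[X_i(u),X_{ij}(a)]=X_{-i,j}(\rho(u)a)\,X_j(\dot-u\cdot(-a))$.

The images of the generators in $\mathrm U$ are $T_{ij}(a)$ and $T_i(u)$. We give $X_{ij}$ the root $\varepsilon_j-\varepsilon_i$ and $X_i$ the root $\varepsilon_i$, where $\varepsilon_{-i}=-\varepsilon_i$. These roots form a system $\Phi\subset\mathbb R^n$ of type $B_n$. The root subgroups are denoted $X_\gamma\cong T_\gamma$. A *plane* means a two-dimensional subspace of $\mathbb R^n$.

### Change of rings

Let $R\to R'$ be a homomorphism of rings with involution. We give $R'$ the *induced* special structure. Its form parameter is the subgroup of the Heisenberg group $R'\times R'$ generated by the pairs $(\pi(u)a,\bar a\rho(u)a)$ and $(0,a-\bar a)$, for $u\in\Delta$ and $a\in R'$. This construction is functorial, and we omit form parameters from the notation.

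An ideal $I$ is *invariant* if $\bar I=I$. Then $R/I$ has form parameter $\Delta/\Gamma_I$, where $\Gamma_I=\{u:\pi(u),\rho(u)\in I\}$. In particular, $R/0$ is the special quotient of $R$. Put
$$G(I)=\ker(\mathrm U(R)\to\mathrm U(R/I)),\qquad N(I)=\ker(\mathrm{St}(R)\to\mathrm{St}(R/I)).$$
So $G(I)$ is defined by $g\equiv1\pmod I$. A generator has *level $I$* if its parameter lies in $I$ or $\Gamma_I$. Comparing presentations shows that $\mathrm{St}(R)/N(I)=\mathrm{St}(R/I)$, and that $N(I)$ is the normal closure of the generators of level $I$.

### Facts quoted from [V]

Facts (F1)–(F3) are the basic matrix calculus of [V, §§4–5]. Let $D$ be the block diagonal subgroup of $\mathrm U$. It acts on $\mathrm{St}$, lifting its conjugation action on $E$ and preserving each root subgroup. For a linear form $f$ on $\mathbb R^n$ put $U_f=\langle T_\gamma:f(\gamma)>0\rangle$. Call $f$ *regular* if it vanishes on no root. We write $T_\gamma(I)$, $U_f(I)$, $D(I)$ for the intersections of these groups with $G(I)$.

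**(F1)** Consider the roots in a convex cone contained in an open half-space. Each element of the group generated by their root subgroups is uniquely an ordered product of root elements. By uniqueness over $R/I$, it lies in $G(I)$ exactly when all its factors do. Thus $U_f(I)$ is presented by its generators and Steinberg relations of level $I$. For regular $f$, the product map $U_f\times D\times U_{-f}\to\mathrm U$ is injective.

**(F2)** Let $L_\alpha=L_{-\alpha}$ be the group $\mathrm D(R,\Delta;\Phi/\alpha)$ of [V]. It is the block diagonal group obtained by merging $e_i$ with $e_j$ if $\alpha=\varepsilon_j-\varepsilon_i$, and $e_{\pm i}$ with $e_0$ if $\alpha=\varepsilon_i$. It is functorial and contains $D$ and $T_{\pm\alpha}$. For $\gamma\ne\pm\alpha$ it normalizes $\langle T_\delta:\delta\in\mathbb R_{>0}\gamma+\mathbb R\alpha\rangle$. Hence it normalizes $U_f(I)$ whenever $f(\alpha)=0$.

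**(F3)** If $I$ lies in the Jacobson radical $J(R)$ and $f$ is regular, then
$$G(I)=U_f(I)D(I)U_{-f}(I),\qquad L_\alpha\cap G(I)=T_\alpha(I)D(I)T_{-\alpha}(I).$$
Indeed, the corners $e_ige_i$ of $g\in G(I)$ are invertible, so Gaussian elimination applies [V, Lemmas 3, 4]. The factors lie in $G(I)$ by (F1) over $R/I$.

**(F4)** [V, Proposition 5]. If $R$ is semilocal, then $\mathrm U$ is generated by the groups $T_{ij}$ and $L_{\varepsilon_j}$. It is presented by the Steinberg relations together with, for each $1\le i<j\le n$, all relations holding in $\mathrm U$ among $T_{\pm i,\pm j}$, $L_{\varepsilon_i}$, $L_{\varepsilon_j}$.

We also use the following elementary fact repeatedly.

**(P)** An automorphism $\sigma$ of a perfect group that is trivial modulo the centre is trivial. Indeed, $h\mapsto\sigma(h)h^{-1}$ is a homomorphism to an abelian group.

## 3. An action modulo the centre

Call an invariant ideal $A$ *admissible* if $Ae=AeAe$ and $\Gamma_A$ is generated by $\Delta\cdot A$ and $\phi(A)$. The ideal $R$ is admissible. Let $\mathrm{St}(A)$ be the abstract group given by the generators and Steinberg relations of level $A$.

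**Lemma 1.** *Let $A$ be admissible, $W$ a plane, and $\gamma\in W$ a root. In $\mathrm{St}(A)$, each generator with root $\gamma$ is a product of generators with roots outside $W$. This follows from relations each of which lies in a plane meeting $W$ exactly in $\mathbb R\gamma$. Moreover, $\mathrm{St}(A)$ is perfect.*

*Proof.* Since $e\in R(e_m+e_{-m})R$, for every $m$ we have
$$Ae_j=\sum_{k=\pm m}Ae_kA_{kj}.\tag{1}$$
If the family is strong, any single $k$ suffices.

Let $\gamma=\varepsilon_j-\varepsilon_i$. Call an index $k\neq\pm i,\pm j$ *bad* if $\varepsilon_k-\varepsilon_i\in W$, or equivalently $\varepsilon_j-\varepsilon_k\in W$. Two bad indices would give three independent vectors in $W$. So by (H) we can use (1) with no bad index. Then (S4) expresses $X_{ij}(a)$ as a product of commutators of the required generators.

Let $\gamma=\varepsilon_j$, and choose $m$ with $\varepsilon_m\notin W$. Take $v\in\Gamma_A\cap\Delta^0_j$. Since $v=v\cdot e_j$, modulo $\phi(A_{-j,j})$ it is a sum of terms $u_p\cdot a_p$ with $a_p\in Ae_j$. Put $q=\sum q_i$. As $q\cdot\pi(v)=\dot0$, we may replace each $u_p$ by $u_p\mathbin{\dot-}q\cdot\pi(u_p)\in\Delta^0$.

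Expand the $a_p$ by (1). Then $v$ is a sum of an element of $\phi(A_{-j,j})$ and of elements $w\cdot a$, where $w\in\Gamma_A\cap\Delta_k^0$, $a\in A_{kj}$ and $k=\pm m$. Now (1), (S5) and (S8) express $X_j(v)$ as required, as a product of commutators and of elements $X_{-k,j}(b)$.

These expressions also prove perfectness. ∎

In particular, $\mathrm{St}$ is perfect and is the normal closure of the $X_{ij}$. This has two consequences.

**(Q)** A normal subgroup of $\mathrm{St}$ that centralizes all $X_{ij}$ is central. If $H\le\mathrm U$ is normalized by $E$ and ${}^hT_{ij}\subseteq E$ for all $h\in H$ and all $i,j$, then $H$ normalizes $E$.

Let $\widehat{\mathrm U}=\widehat{\mathrm U}(R)$ be the free product of the groups $L_\alpha$, modulo the following relations: for each plane $W$, all relations holding in $\mathrm U$ among the $L_\alpha$ with $\alpha\in W$. Then $\mathrm{st}$ factors functorially as
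$$\mathrm{St}\to\widehat{\mathrm U}\to\mathrm U.$$

**Lemma 2.** *Let $A$ be admissible, and let $P$ be $\mathrm{St}(A)$ modulo its centre. Then $\widehat{\mathrm U}$ acts on $P$ in such a way that $L_\alpha$ acts by conjugation on the image of $U_f(A)$ whenever $f(\alpha)=0$.*

*Proof.* Fix $\alpha$. Define a group $\mathrm{St}_\alpha$ as follows. Its generators are those of $\mathrm{St}(A)$ with roots other than $\pm\alpha$. Its relations are those Steinberg relations whose roots lie in some half-space $\{f>0\}$ with $f(\alpha)=0$. By (F1), $U_f(A)$ embeds canonically in $\mathrm{St}_\alpha$ for each such $f$.

The group $L_\alpha$ acts on $\mathrm{St}_\alpha$, by conjugation on each of these subgroups. Indeed, by (F2) the conjugate of a generator with root $\gamma$ is a word in generators with roots in $\mathbb R_{>0}\gamma+\mathbb R\alpha$. So it does not depend on $f$. Each defining relation lies in one $U_f(A)$, and is therefore preserved.

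A Steinberg relation lying in a plane that does not contain $\alpha$ is a defining relation of $\mathrm{St}_\alpha$. So Lemma 1 and its proof give three facts:

- $\mathrm{St}_\alpha$ is perfect;
- $\mathrm{St}_\alpha\to\mathrm{St}(A)$ is onto;
- for any plane $W\ni\alpha$, the subgroups $U_f(A)$ with $f|_W=0$ generate $\mathrm{St}_\alpha$.

Let the generators of $\mathrm{St}(A)$ act on $\mathrm{St}_\alpha$. Those with roots $\pm\alpha$ act through $L_\alpha$, and the others act by inner automorphisms. We check that every Steinberg relation is respected.

This is clear for the defining relations of $\mathrm{St}_\alpha$. Any other relation lies in a plane $W\ni\alpha$. Let $\beta\in W$ be a root and let $f|_W=0$. Then $X_\beta(a)$ acts on $U_f(A)$ as conjugation by $T_\beta(a)$. For $\beta=\pm\alpha$ this is the definition. Otherwise $U_f(A)$ and $T_\beta(a)$ both lie in $U_{f'}(A)$, for a small perturbation $f'$ of $f$ with $f'(\alpha)=0$. The relation holds in $\mathrm U$, so it is respected on these generating subgroups.

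Thus $\mathrm{St}(A)$ acts on $\mathrm{St}_\alpha$, and this action pulls back to the inner action of $\mathrm{St}_\alpha$. Hence $\mathrm{St}_\alpha\to\mathrm{St}(A)$ has central kernel. By (P), the quotient of $\mathrm{St}_\alpha$ by its centre is $P$. So $L_\alpha$ acts on $P$.

Finally, let $W$ be any plane. The images of the $U_f(A)$ with $f|_W=0$ generate $P$, and every $L_\alpha$ with $\alpha\in W$ acts on them by conjugation. So the defining relations of $\widehat{\mathrm U}$ are respected. ∎

Take $A=R$. The resulting action of $\mathrm{St}$ on $P$ is conjugation. By (P), **the kernel of $\mathrm{St}\to\widehat{\mathrm U}$ is central.**

**Lemma 3.**

(i) *If $R$ is semilocal, then $K_2$ has trivial image in $\widehat{\mathrm U}$, and $\widehat{\mathrm U}\to\mathrm U$ is onto.*

(ii) *If $I\subseteq J(R)$ is an invariant ideal, then $K_2\cap N(I)$ has trivial image in $\widehat{\mathrm U}$. Also $G(I)\subseteq ED$, which lies in the image of $\widehat{\mathrm U}$.*

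*Proof.* The relations in (F4) hold in $\widehat{\mathrm U}$. So $\mathrm{St}\to\widehat{\mathrm U}$ factors through $\mathrm U$, and (i) follows. The second assertion of (ii) follows from (F3).

For regular $f$, consider the subset $B_f=U_f(I)D(I)U_{-f}(I)$ of $\widehat{\mathrm U}$. Let $\alpha$ be a simple root for $f$, and let $f_0$ be a generic point of the corresponding wall. By (F3),
$$B_f=U_{f_0}(I)\,\bigl(L_\alpha\cap G(I)\bigr)\,U_{-f_0}(I).$$
So $B_f$ is normalized by $T_\alpha$, and it does not change when $f$ crosses the wall.

Hence $B=B_f$ is independent of $f$. It is normalized by all root subgroups, and $T_\gamma(I)B=B$ for all $\gamma$. Thus $\{x\in\mathrm{St}:xB=B\}$ is a normal subgroup containing $N(I)$. Since $1\in B$, the image of $N(I)$ lies in $B$. Finally, $B$ injects into $\mathrm U$ by (F1). ∎

Call an invariant ideal $I$ *good* if $K_2\cap N(I)$ is central in $\mathrm{St}$ and $G(I)$ normalizes $E$. We have shown that **invariant ideals contained in $J(R)$, including $0$, are good.**

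## 4. Localization

**Lemma 4.** *Let $R$ be special. Let $S=\bar S$ be a multiplicative subset whose elements commute with all $e_i$. Assume either that $S$ is an Ore set of regular elements, or that $S$ is central and $R$ is semiprime. Put $Q=S^{-1}R$.*

(i) *If $\kappa\in\mathrm{St}(R)$ has trivial image in $\widehat{\mathrm U}(Q)$, then for some $s\in S$ it centralizes all $X_{ij}(\bar sR_{ij}s)$.*

(ii) *If the image of $g\in\mathrm U(R)$ in $\mathrm U(Q)$ comes from $\widehat{\mathrm U}(Q)$, then for some $s\in S$ all ${}^gT_{ij}(\bar sR_{ij}s)$ lie in $E(R)$.*

*Proof.* Consider the many-sorted structure formed by $R,\Delta,S,\mathrm{St}(R),\mathrm U(R),E(R)$, with their operations and root maps. Take an $(|R|+\aleph_0)^+$-saturated elementary extension, and mark its components by a star. We use two of its properties. First-order statements transfer to it. A set of at most $|R|+\aleph_0$ first-order conditions is satisfiable in it if every finite subset is.

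Put
$$A=\bigcap_{s\in S}\bar sR^*s.$$
The family of these sets is directed downward, and $A$ is a nonunital ring with involution.

*Step 1: $A$ is a $Q$-algebra, compatibly with multiplication by $R$.*

In the Ore case, $R^*$ embeds in an elementary extension of $Q$, as $Q$ is interpretable in $(R,S)$. Given $x\in Q$ and $s\in S$, choose $t\in S\cap Rs$ with $x\bar t\in\bar sR$. Then $xA\subseteq x\bar tR^*t\subseteq\bar sR^*s$. So $QA\subseteq A$, and $AQ\subseteq A$ by the involution.

In the central case, $A=\bigcap sR^*$. Since $R^*$ is semiprime, multiplication by $s$ is injective on $sR^*$. Given $a\in A$ and $s\in S$, write $a=s(str_t)$ for each $t\in S$. By injectivity, $str_t$ is independent of $t$, so it lies in $A$. Thus every $s$ acts bijectively on $A$.

*Step 2: $A$ is admissible in $A\rtimes Q$.*

By the formula for $u\cdot(a+b)$, the induced form parameter of $A\rtimes Q$ is the semidirect product of $\langle\Delta\cdot A,\phi(A)\rangle$ and the form parameter of $Q$. So $\Gamma_A=\langle\Delta\cdot A,\phi(A)\rangle$. The same holds in $A\rtimes R$.

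Let $a\in A$. For $t\in S$, the definition of $A$ with $s=t\bar tt$ gives $a\in\bar tR^*t\bar tt$. By saturation, this also holds for some $t\in S^*$ lying in $R^*s$ for all $s\in S$. Then $a=bz$, where $b\in\bar tR^*t\subseteq A$ and $z=\bar tt\in A$. Since $z$ commutes with $e$, we get $ae\in AeAe$.

*Step 3: proof of (i).*

There are morphisms of odd form rings
$$A\rtimes Q\longleftarrow A\rtimes R\longrightarrow R^*,$$
the second being $(a,r)\mapsto a+r$. Both are the identity on $A$ and $\Gamma_A$. Let $H$ be the image of $\mathrm{St}(A)$ in $\mathrm{St}(R)^*$. It is perfect.

For each $\alpha$, the images of the $U_f(A)$ with $f(\alpha)=0$ generate $H$. By the Steinberg relations, $X_\alpha(r)\in\mathrm{St}(R)$ acts on them as conjugation by $T_\alpha(r)$. So $\mathrm{St}(R)$ normalizes $H$. Moreover, the surjection $P\to H/Z(H)$ is equivariant, where $\mathrm{St}(R)$ acts on $P$ through $\widehat{\mathrm U}(Q)\to\widehat{\mathrm U}(A\rtimes Q)$ and Lemma 2.

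Thus $\kappa$ acts trivially on $H/Z(H)$, and so on $H$ by (P). If every set $\bar sR_{ij}s$ contained an element $a$ with $[\kappa,X_{ij}(a)]\neq1$, saturation would give such an element in $A_{ij}$. This is impossible. By directedness, one $s$ works for all $i,j$.

*Step 4: proof of (ii).*

The image of $\mathrm{St}(A)$ in $1+A$ is generated by the $U_f(A)$ with $f(\alpha)=0$. So it is normalized by every $L_\alpha(Q)$, and hence by $g$. It lies in $E(R)^*$. Therefore ${}^gT_{ij}(A_{ij})\subseteq E(R)^*$, and saturation finishes the proof as before. ∎

**Lemma 5.** *Let $R$ be special, semiprime and Goldie, with $e\ne0$. For every $g\in\mathrm U$ there is $T_{ij}(a)\ne1$ with ${}^gT_{ij}(a)\in E$.*

*Proof.* Let $Q$ be the semisimple classical quotient ring of $R$. Let $S$ be the set of regular elements commuting with all $e_i$. By Small's theorem [Sm], each $e_iRe_i$, including $i=0$, is semiprime Goldie with quotient ring $e_iQe_i$.

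Let $\mathfrak a$ be an essential right ideal of $R$. For $0\neq x\in e_iRe_i$, the right ideal $\mathfrak b=xR\cap\mathfrak a$ is nonzero. So $\mathfrak be_i\mathfrak b=\mathfrak b^2\ne0$, and $\mathfrak be_i\neq0$. Hence $\mathfrak a\cap e_iRe_i$ is essential in $e_iRe_i$, and it contains a unit of $e_iQe_i$. Summing over $i$ shows that $\mathfrak a$ meets $S$.

It follows that $S$ is an Ore set and $S^{-1}R=Q$. Apply Lemmas 3(i) and 4(ii). At least one of $R_{1,\pm2}$ is nonzero, and $s$ is regular, which gives the claim. ∎

## 5. A criterion for normality

**Lemma 6.** *Suppose that $K_2(R/I)$ is central for every invariant ideal $I$, and that $R/(\mathfrak p\cap\bar{\mathfrak p})$ is Goldie for every prime ideal $\mathfrak p$. If $g\in\mathrm U$ and the groups $E$ and ${}^gE$ normalize each other, then $E\subseteq{}^gE$.*

*Proof.* For an invariant ideal $I$, let $E[I]$ be the normal closure in $E$ of all $T_{ij}(I_{ij})$. The normal closure of one element $T_{ij}(a)$ is $E[RaR+R\bar aR]$. To see this, use (S4) to change one index at a time, together with (S0) and $R_{kl}=\sum_\pm R_{k,\pm m}R_{\pm m,l}$.

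The invariant ideal $ReR$ is generated by finitely many elements of $R_{1,\pm2}$ and their conjugates under the involution. So $E=E[ReR]$ is the normal closure of a finite set.

Suppose that $E\not\subseteq{}^gE$. Then the normal subgroup $E\cap{}^gE$ of $E$ lies in a maximal normal subgroup $M$. The group $Y=E/M$ is nonabelian simple, and $[{}^gE,E]\subseteq M$. Let $I$ be the largest invariant ideal with $E[I]\subseteq M$. Then $e\notin I$.

*Step 1: $E\cap G(I)\subseteq M$.*

Let $V_j$ and $Z_i$ be the images in $Y$ of $T_j(I)$ and $\langle T_i,T_{-i}\rangle\cap G(I)$ respectively. By (S5), the group $T_j(\phi(I_{-j,j}))$ lies in $M$, so $V_j$ is abelian. For $|i|\ne|j|$, relation (S6) shows that $Z_i$ centralizes $V_j$.

The group $H_{ij}=\langle T_j,T_{ij},T_{-i,j}\rangle$ is normalized by $T_{\pm i}$. By (F1), the image of $H_{ij}\cap G(I)$ in $Y$ is $V_j$. So for $x\in H_{ij}$ the map $z\mapsto[z,x]$ is a homomorphism $Z_i\to V_j$. Also $Z_i$ centralizes $T_{jl}$ when $|j|,|l|\ne|i|$. For fixed $i$, these groups $H_{ij}$ and $T_{jl}$ generate $E$ by Lemma 1.

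Two consequences follow. First, $[Z_i,Z_i]$ is central in $Y$, so $Z_i$ is abelian. Second, $Z=\langle Z_1,\dots,Z_n\rangle$ is normal in $Y$. Each $V_j$ is therefore central in $Z$. The centre of $Z$ is an abelian normal subgroup of $Y$, so $V_j=1$.

Thus $\mathrm{St}(R)\to Y$ factors through $\mathrm{St}(R/I)$. The image of $E\cap G(I)$ in $Y$ is the image of $K_2(R/I)$. It is central, hence trivial.

*Step 2: $R/I$ is semiprime Goldie.*

Suppose that invariant ideals $I_1,I_2\supsetneq I$ satisfy $I_1I_2\subseteq I$. Applying the involution gives $I_2I_1\subseteq I$, so $[G(I_1),G(I_2)]\subseteq G(I)$. Both $E[I_1]$ and $E[I_2]$ map onto $Y$. By Step 1, $Y$ is then abelian, a contradiction.

So $I$ is prime among invariant ideals. Such an ideal has the form $\mathfrak p\cap\bar{\mathfrak p}$ with $\mathfrak p$ prime: take $\mathfrak p$ maximal subject to $\mathfrak p\cap\bar{\mathfrak p}=I$.

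*Step 3: the contradiction.*

Apply Lemma 5 to $g^{-1}$ over $R/I$. We obtain $x=T_{ij}(a)$ with $a\notin I$ and $x=yh$, where $y\in{}^gE$ and $h\in G(I)$. Both $y$ and $h=y^{-1}x$ normalize $E$. So for $w\in E$,
$$[x,w]={}^y[h,w]\,[y,w]\in(E\cap G(I))\,M=M.$$
Thus $x$ is central in $Y$, which means $x\in M$. Then $E[RaR+R\bar aR]\subseteq M$, so $a\in I$. This is a contradiction. ∎

## 6. PI rings

We use three standard results [Ro, Chapter 1].

- (Kaplansky) A semiprimitive PI ring is a subdirect product of central simple algebras of bounded degree.
- (Razmyslov) For each $d$ there is a multilinear integer polynomial $h(x_1,\dots,x_{d^2};y)$, alternating in the $x_i$, whose values on $d\times d$ matrices over any field are scalar and not all zero. Here $y$ denotes further variables. By the corner embedding, $h$ vanishes on smaller matrices.
- (Posner) Prime PI rings are Goldie. Hence so are semiprime PI rings with finitely many minimal primes.

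**Lemma 7.** *A nonzero special odd form ring with $R$ a PI ring has a nonzero good ideal.*

*Proof.* If $J(R)\neq0$, take $J(R)$. Otherwise let $d$ be the largest degree in Kaplansky's decomposition. The values of $h$ on $R$ lie in the centre $Z$, and some value $c=h(x_1,\dots,x_{d^2};y)$ is nonzero. The expression
$$\sum_{i=0}^{d^2}(-1)^i\,h(x_0,\dots,\widehat{x_i},\dots,x_{d^2};y)\,x_i$$
is alternating in $d^2+1$ variables, so it vanishes on $R$. Hence $cR\subseteq\sum_{i\ge1} Zx_i$.

The elements $c\in Z$ for which $cR$ lies in a finitely generated $Z$-submodule of $R$ therefore form a nonzero invariant ideal of $Z$. Since $Z$ is reduced, $c+\bar c$ and $c\bar c$ cannot both vanish for $c\neq0$. So we may choose such a $c\ne0$ in $Z_0=\{z\in Z:\bar z=z\}$.

Choose a finitely generated $Z$-submodule $M$ of $R$ containing $1$ and $cR$. Each $a\in cR$ satisfies $aM\subseteq M$. So $a$ is integral over $Z$, and hence over $Z_0$.

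Put $I=c^2R\neq0$, and let $\mathfrak m$ be a maximal ideal of $Z_0$.

- If $c\notin\mathfrak m$, then $R_{\mathfrak m}$ is a finite module over $Z_{\mathfrak m}$, which has at most two maximal ideals. So $R_{\mathfrak m}$ is semilocal.
- If $c\in\mathfrak m$ and $a\in cR_{\mathfrak m}$, then $c$ lies in the radical of the finite commutative algebra $(Z_0)_{\mathfrak m}[a]$. So $1+ca$ is invertible. Thus $I_{\mathfrak m}\subseteq J(R_{\mathfrak m})$.

Let $\kappa\in K_2\cap N(I)$ and $g\in G(I)$. In both cases, Lemma 3 shows that Lemma 4 applies to $\kappa$ and $g$ with $S=Z_0\setminus\mathfrak m$. So the ideal
$$\{t\in Z_0:\ [\kappa,X_{ij}(tR_{ij})]=1\ \text{ and }\ {}^gT_{ij}(tR_{ij})\subseteq E\ \text{ for all } i,j\}$$
lies in no maximal ideal, and it contains $1$. By (Q), $I$ is good. ∎

**Centrality and normality under (PI).** The odd form ring is the directed union of the subrings $(R',\{u:\pi(u),\rho(u)\in R'\})$. Here $R'$ is finitely generated and invariant, and contains the $e_i$ and elements witnessing their Morita equivalences. The groups $\mathrm{St}$ and $\mathrm U$ commute with this direct limit. So we may assume that $R$ is PI.

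The ideal $0$ is good, and $N(-)$ commutes with unions of chains. So there is an invariant ideal $I$ maximal such that $K_2\cap N(I)$ is central. If $I\ne R$, Lemma 7 gives a nonzero good ideal $I'/I$ of $R/I$. Then
$$[K_2\cap N(I'),\mathrm{St}]\subseteq K_2\cap N(I).$$
By (P), $K_2\cap N(I')$ is central, a contradiction. Hence $I=R$ and $K_2$ is central. The same applies to every quotient of $R$, so Lemma 6 is available.

Next take $I$ maximal such that $G(I)$ normalizes $E$. If $I\neq R$, again choose a nonzero good ideal $I'/I$. For $g\in G(I')$, both ${}^gE$ and ${}^{g^{-1}}E$ lie in $E\,G(I)$, so they normalize $E$. Thus $E$ and ${}^gE$ normalize each other. Lemma 6, applied to $g$ and $g^{-1}$, gives ${}^gE=E$. This contradicts maximality, so $E$ is normal. ∎

## 7. Noetherian algebras

Assume (N), with base field $\Bbbk$. Suppose first that $R$ is special. The ring $B=R[\lambda]$, with $\bar\lambda=\lambda$, is Noetherian. For $c=0,1$ put
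$$S_c=\{s\in B:\ s(c)=1,\ s\text{ commutes with all }e_i\}.$$
Let $S$ be the monoid generated by $S_0$ and $S_1$.

**Lemma 8.**

(i) *$S_0$, $S_1$ and $S$ are Ore sets of regular elements, and $\lambda-c\in J(S_c^{-1}B)$.*

(ii) *For $s\in S$ we have $\sum_{t\in\Bbbk}\overline{s(t)}\,R_{ij}\,s(t)=R_{ij}$.*

*Proof.* (i) By symmetry take $c=0$. Elements of $1+\lambda B$ are regular. Let $p\in1+\lambda B$. Then $\lambda$ acts surjectively on the Noetherian module $B/pB$, hence bijectively. For a submodule $M$, the chain $M\subseteq M\lambda^{-1}\subseteq\cdots$ stabilizes, so $M=M\lambda$. Taking $M$ cyclic shows that for each $b\in B$ there is $p'\in1+\lambda B$ with $bp'\in pB$.

Repeating this, choose $p'\in1+\lambda B$ with $e_ip'\in pB$ for all $i$, including $i=0$. Then $\sum e_ip'e_i\in S_0\cap pB$. So every element of $1+\lambda B$ has a right multiple in $S_0$, and $S_0$ is right Ore. The left versions follow from the involution.

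In particular, all of $1+\lambda B$ is invertible in $S_0^{-1}B$. So $1+\lambda bs^{-1}=(s+\lambda b)s^{-1}$ is invertible for all $b\in B$ and $s\in S_0$. Thus $\lambda$ is in the radical. Finally, the Ore condition can be checked on generators, so $S$ is Ore.

(ii) View $x\mapsto\bar sxs$ as an element $\theta_s\in\mathrm{End}_\Bbbk(R_{ij})[\lambda]$. For $s\in S_c$ we have $\theta_s(c)=1$. So composition with $\theta_s$ is injective on $\mathrm{Hom}_\Bbbk(R_{ij},\Bbbk)[\lambda]$, because it preserves the lowest coefficient in $\lambda-c$. By composition, it is injective for all $s\in S$.

If a linear form $\mu$ vanishes on the sum in (ii), then $\mu\theta_s$ vanishes at every $t\in\Bbbk$. Since $\Bbbk$ is infinite, $\mu\theta_s=0$. Hence $\mu=0$. ∎

Put $Q=S^{-1}B$. It receives maps from both $S_0^{-1}B$ and $S_1^{-1}B$. For $a\in R_{ij}$, write
$$X_{ij}(a)=x_0x_1,\qquad x_0=X_{ij}(\lambda a),\quad x_1=X_{ij}((1-\lambda)a).\tag{2}$$
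Then $x_c\in N((\lambda-c)B)$.

**Centrality.** Let $\kappa\in K_2(R)$. By Lemmas 8(i) and 3(ii), the commutator $[\kappa,x_c]$ is trivial in $\widehat{\mathrm U}(S_c^{-1}B)$, and so in $\widehat{\mathrm U}(Q)$. By (2), the image of $K_2(R)$ in $\widehat{\mathrm U}(Q)$ centralizes all $X_{ij}(a)$. These elements normally generate $\mathrm{St}(R)$. Hence $[K_2(R),\mathrm{St}(R)]$ has trivial image in $\widehat{\mathrm U}(Q)$.

By Lemma 4(i), any $\kappa'\in[K_2(R),\mathrm{St}(R)]$ centralizes all $X_{ij}(\bar sB_{ij}s)$ in $\mathrm{St}(B)$, for some $s\in S$. Substitute $\lambda=t\in\Bbbk$ and use Lemma 8(ii). We find that $\kappa'$ centralizes all $X_{ij}(R_{ij})$ in $\mathrm{St}(R)$. By (Q), $[K_2,\mathrm{St}]$ is central. By (P), $K_2$ is central.

**Normality.** Let $H$ be the normal closure of $E$ in $\mathrm U(R)$. By (2), each generator ${}^gT_{ij}(a)$ of $H$ lies in $G(\lambda B)\,G((\lambda-1)B)$. By Lemma 3(ii), the image of $H$ in $\mathrm U(Q)$ comes from $\widehat{\mathrm U}(Q)$.

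Lemma 4(ii), substitution and Lemma 8(ii) now give ${}^hT_{ij}(R_{ij})\subseteq E$ for all $h\in H$. By (Q), $H$ normalizes $E$. Being normal in $\mathrm U$, it normalizes every ${}^gE$. So $E$ and ${}^gE$ normalize each other. All quotients $R/I$ are special and satisfy (N), so Lemma 6 applies, and $E$ is normal.

**The non-special case.** Apply the above to $R/0$, and recall that $0$ is good. We get $[K_2,\mathrm{St}]\subseteq K_2\cap N(0)$, so $K_2$ is central by (P). For every $g$, the group ${}^gE\subseteq E\,G(0)$ normalizes $E$. So $E$ is normal by Lemma 6. ∎

## 8. The crossed module

We have proved that $K_2$ is central and $E$ is normal. Since $\mathrm{St}$ is perfect, its universal central extension $p\colon\widetilde{\mathrm{St}}\to\mathrm{St}$ is also the universal central extension of $E$. Automorphisms of $E$ lift uniquely to it. This gives an action of $\mathrm U$, and uniqueness gives the Peiffer identity. This completes (a) and (b).

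For (c) it suffices to split $p$, since $p$ is then an isomorphism. Uniqueness of the action and compatibility with $D$ follow from (P).

The group $\mathrm{St}$ acts on $\widetilde{\mathrm{St}}$ by conjugation. Write $\langle x,x'\rangle$ for the commutator of lifts of $x$ and $x'$.

### 8.1. The case $n\ge5$

Put $X_{-j,j}(c)=X_j(\phi(c))$, so that (S5) becomes a case of (S4).

**Step 0: gluing.** Let $M$ be a right $R$-module. Let $k,l$ range over a set of indices that is closed under change of sign and has at least two absolute values. Let $\beta_k$ be biadditive maps from $Me_k\times R_{kj}$ to an abelian group, such that
$$\beta_l(xb,c)=\beta_k(x,bc)\qquad(b\in R_{kl},\ |k|\ne|l|).$$
Then there is a homomorphism $\beta$ on $Me_j$ with $\beta(xc)=\beta_k(x,c)$ for all $k$.

Indeed, for an index $m$ in the set, write $e_j=\sum a_pb_p$ with $a_p\in R_{jl_p}$, $b_p\in R_{l_pj}$ and $l_p=\pm m$. Put $\beta^m(x)=\sum\beta_{l_p}(xa_p,b_p)$. The hypothesis gives $\beta^m(xc)=\beta_k(x,c)$ for $|k|\ne|m|$. Hence $\beta^m=\beta^k$, and this common map works.

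**Step 1: commuting lifts.** We have $\langle x,x'\rangle=1$ for the pairs in (S3) and (S7), and for the pair $X_{-j,j}(c)$, $X_i(u)$ with $i\ne-j$.

In each case one element, say $x$, has the form $X_{kl}(a)$. Choose $m$ whose absolute value occurs in neither element, which is possible as $n\geq5$. Then $x$ is a product of commutators from $[X_{k,\pm m},X_{\pm m,l}]$, and these root subgroups centralize $x'$. On the centralizer of $x'$, the map $\langle-,x'\rangle$ is a homomorphism to the abelian group $\ker p$. So it kills $x$.

We use Step 1 below without comment.

**Step 2: lifts of $X_{ij}$.** Let $i\ne j$, allowing $i=-j$. For $k\neq\pm i,\pm j$, the map $\beta_k(a,b)=\langle X_{ik}(a),X_{kj}(b)\rangle$ is biadditive, with values in the abelian group $p^{-1}(X_{ij})$. Let $l\neq\pm i,\pm j,\pm k$. Conjugating $\langle X_{ik}(a),X_{lj}(c)\rangle=1$ by $X_{kl}(b)$ gives
$$1=\langle X_{il}(-ab)X_{ik}(a),\,X_{kj}(bc)X_{lj}(c)\rangle=\beta_l(ab,c)^{-1}\beta_k(a,bc).$$
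By Step 0 there are homomorphisms $y_{ij}$ lifting $X_{ij}$ such that
$$y_{ij}(ab)=\langle X_{ik}(a),X_{kj}(b)\rangle.$$
Applying (S0) to both entries gives $y_{ij}(a)=y_{-j,-i}(-\bar a)$. So the $y_{ij}$ satisfy (S0), (S1), (S3) and (S4).

Now fix $j$, and abbreviate $y_k=y_{kj}$ and $\omega=y_{-j,j}$. For $k\neq\pm j$, $u\in\Delta_k^0$ and $a\in R_{kj}$, define $z(u,a)$ by
$${}^{X_k(u)}y_k(a)=y_{-k}(\rho(u)a)\,z(u,a)\,y_k(a).\tag{3}$$
By (S8), it is a lift of $X_j(\dot-u\cdot(-a))$.

**Step 3: relation (S6).** We claim that $\langle X_i(v),X_j(w)\rangle=y_{-i}(-\overline{\pi(v)}\pi(w))$ for $i\neq\pm j$.

Both sides are homomorphisms in $w$ that vanish on $\phi(R_{-j,j})$. By the proof of Lemma 1, we may therefore take $w=\dot-u\cdot(-a)$ with $k\neq\pm i,\pm j$. Put $c=-\overline{\pi(v)}\pi(u)$. Then
$$X_i(v)X_k(u)=X_k(u)X_{-i,k}(c)X_i(v).$$
So conjugation by $X_i(v)$ multiplies the left side of (3) by $y_{-i}(ca)$. It fixes $y_{\pm k}$, so it multiplies $z(u,a)$ by $y_{-i}(ca)$, as claimed.

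**Step 4: $p$ is injective on $C=\omega(R_{-j,j})$.** We first show that
$$z(\phi(h),a)=\omega(\bar a\bar ha)\qquad(h\in R_{-k,k}).\tag{4}$$
Both sides are additive in $h$. So let $h=bb'$ with $b\in R_{-k,l}$, $b'\in R_{lk}$ and $l\ne\pm j,\pm k$. Put $x=X_{-k,l}(b)$ and $x'=X_{lk}(b')$. Step 2 gives
$${}^{xx'}y_k(a)=y_{-k}(ha)\,y_l(b'a)\,y_{-l}(-\bar ba)\,y_k(a),$$
$${}^{x'x}y_k(a)=y_{-k}(\bar ha)\,y_{-l}(-\bar ba)\,y_l(b'a)\,y_k(a).$$
Since $xx'=X_k(\phi(h))x'x$, comparison with (3) gives
$$z(\phi(h),a)=[y_l(b'a),y_{-l}(-\bar ba)]=\omega(\bar a\bar ha).$$

Suppose now that $p\omega(c)=1$. Then $\phi(c)=\dot0$, and applying $\rho$ gives $c=\bar c$. Write $e_j=\sum a_rb_r$ as in Step 0, so that $c=\sum_{r,s}\bar b_r\bar a_rca_sb_s$. The terms $(r,s)$ and $(s,r)$ with $r\neq s$ cancel under $\omega$, because $\omega(\bar d)=\omega(d)^{-1}$. The diagonal terms are killed by (4), since $\phi(\bar a_rca_r)=\dot0$. Thus $\omega(c)=1$.

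**Step 5: lifts of $X_j$.** Let $V$ be the preimage under $p$ of $\langle X_j,X_{kj}:k\neq\pm j\rangle$. The root subgroups not involving $\pm j$ normalize $V$ and centralize $C$. The images of the $y_k$ generate a central subgroup $V'$ of $V/C$. By (F1),
$$V/C=V'\times p^{-1}(X_j)/C.$$
The $X_{kl}$ with $k,l\neq\pm j$ preserve $V'$ and fix the second factor. By (3), $z(u,a)$ is central in $V/C$, and it is the second component of ${}^{X_k(u)}y_k(a)$. Modulo $C$ it has the following properties.

- It is additive in $a$, because $X_k(u)$ acts by an automorphism.
- It is additive in $u$, by (S2) and Step 3.
- It vanishes for $u\in\phi(R_{-k,k})$, by (4).
- It satisfies $z(u,bc)\equiv z(u\cdot b,c)$ for $b\in R_{kl}$ with $|k|\ne|l|$.

For the last property, put $w=\dot-u\cdot(-b)$, which equals $u\cdot b$ modulo $\phi(R)$. Apply both sides of
$$X_k(u)X_{kl}(b)=X_{-k,l}(\rho(u)b)\,X_l(w)\,X_{kl}(b)\,X_k(u)$$
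to $y_l(c)$. The second components of the results are $z(u,bc)$ and $z(w,c)$.

Let $W_j$ be generated by $C$ and all $z(u,a)$. Apply Step 0 to the right $R$-module $\Delta^0/\phi(R)$. It gives a surjection $\Delta_j^0/\phi(R_{-j,j})\to W_j/C$ with $u\cdot a\mapsto z(u,a)$. This is a section of the map induced by $p$. Together with Step 4, it follows that $p\colon W_j\to X_j$ is an isomorphism.

Lift $X_j$ by its inverse. Then (S2), (S5) and (S8) hold by construction, (S6) holds by Step 3, and (S7) holds by Step 1. So $p$ splits. ∎

### 8.2. Split families over an infinite field $\Bbbk$

We first need an observation. Let $V,V'$ be $\Bbbk$-vector spaces, and let $a,b$ be positive integers. If a biadditive map $\beta$ from $V\times V'$ to an abelian group satisfies $\beta(t^ax,t^bx')=\beta(x,x')$ for all $t\in\Bbbk^\times$, then $\beta=0$.

To prove this, it suffices to show that the elements $t^a\otimes t^b-1$ generate the unit ideal of $\Bbbk\otimes_{\mathbb Z}\Bbbk$. Otherwise there are embeddings $\sigma,\tau$ of $\Bbbk$ in a field with $\sigma(t)^a\tau(t)^b=1$ for all $t\neq0$. The curves $\xi^a\eta^b=1$ and $(\xi+1)^a(\eta+1)^b=1$ then have infinitely many common points. But they have no common component, because each component of the first has a branch with $\xi\to0$ and $\eta\to\infty$. This contradicts Bézout's theorem.

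Let $D_i(t)\in D$ act by $t$ on $e_i$ and by $t^{-1}$ on $e_{-i}$. The family is split, so the Whitehead lemma gives $D_i(t)D_{\pm j}(t^{-1})\in E$ for $j\neq\pm i$. The product of these two elements is $D_i(t^2)$. Hence the abelian group $\mathbb T=\{\prod_{i>0} D_i(t_i^2)\}$ lies in $E$. So $\mathbb T$ acts on $\widetilde{\mathrm{St}}$, trivially on $\ker p$. By (P), the induced action on $\mathrm{St}$ is the diagonal action.

Let $f$ be regular and integer-valued on $\Phi$, and regard $U_f$ as a subgroup of $\mathrm{St}$. For $h\geq1$, let $U^h$ be generated by the $X_\gamma$ with $f(\gamma)\ge h$ and the $X_j(\phi(R_{-j,j}))$ with $2f(\varepsilon_j)\ge h$. The Steinberg relations show that this is a finite $\mathbb T$-stable central series of $U_f$. Each factor $U^h/U^{h+1}$ is a $\Bbbk$-vector space, on which
$$d(t)=\prod_{i>0} D_i\bigl(t^{-2f(\varepsilon_i)}\bigr)\in\mathbb T$$
acts by $t^{2h}$.

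We show that $p$ has a $\mathbb T$-equivariant splitting over $U_f$, by induction on the length of this series. Let $Z$ be its last nontrivial term. The commutator pairing $Z\times U_f\to\ker p$ is bimultiplicative and $\mathbb T$-invariant. Applying the observation to successive factors shows that it vanishes. So $p^{-1}(Z)$ is central in $p^{-1}(U_f)$.

Choose $t$ such that $d(t)$ acts on $Z$ by a scalar other than $1$. Then $[d(t),p^{-1}(Z)]$ is a $\mathbb T$-stable complement to $\ker p$ in $p^{-1}(Z)$. Factor it out and apply induction to the resulting central extension of $U_f/Z$. The preimage of the complement so obtained is the required splitting.

An equivariant splitting over a root subgroup is unique, since $X_\gamma=[\mathbb T,X_\gamma]$. So the splittings for different $f$ agree on root subgroups. Every Steinberg relation lies in some $U_f$, and hence $p$ splits. This completes the proof of the Theorem. ∎

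## References

[GM] I. Z. Golubchik, A. V. Mikhalev, *Elementary subgroup of a unitary group over a PI-ring*, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. 1985, no. 1, 30–36.

[Go] I. Z. Golubchik, *On the general linear group over weak Noetherian associative algebras*, Fundam. Prikl. Mat. 1 (1995), 661–668.

[K] W. van der Kallen, *Another presentation for Steinberg groups*, Indag. Math. 39 (1977).

[L] A. Lavrenov, *On odd unitary Steinberg group*, arXiv:1303.6318.

[LSV] A. Lavrenov, S. Sinchuk, E. Voronetsky, *Centrality of K₂ for Chevalley groups: a pro-group approach*, arXiv:2009.03999.

[Ro] L. H. Rowen, *Polynomial Identities in Ring Theory*, Academic Press, 1980.

[Sm] L. W. Small, *Orders in Artinian rings II*, J. Algebra 9 (1968), 266–273.

[St] A. V. Stepanov, *On the normal structure of the general linear group over a ring*, Zap. Nauchn. Sem. POMI 236 (1997), 166–182.

[T] M. S. Tulenbaev, *Schur multiplier of the group of elementary matrices of finite order*, Zap. Nauchn. Sem. LOMI 86 (1979).

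[Va] L. N. Vaserstein, *Stable rank of rings and dimensionality of topological spaces*, Funct. Anal. Appl. 5 (1971).

[V] E. Voronetsky, *Centrality of odd unitary K₂-functor*, arXiv:2005.02926.

[V1] E. Voronetsky, *Centrality of K₂-functor revisited*, arXiv:2004.08551.

[V2] E. Voronetsky, *Cosheaves of Steinberg pro-groups*, arXiv:2305.18611.

[V3] E. Voronetsky, *Locally isotropic Steinberg groups I. Centrality of the K₂-functor*, arXiv:2410.14039.

[V4] E. Voronetsky, *Locally isotropic Steinberg groups II. Schur multipliers*, arXiv:2507.04519.

[W] M. Wendt, *On homotopy invariance for homology of rank two groups*, J. Pure Appl. Algebra 216 (2012).
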